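\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\br}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Curves and Instantons in Finitely Many Variables]
{Curve Counting and Instanton Counting in Finitely Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou and of Eguchi and Kanno
which expresses the topological string partition functions of local Hirzebruch surfaces
by Nekrasov's $SU(2)$ formula.
In finitely many variables both sides come from one quadratic expression,
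and the comparison consists in expanding it.
The $SU(N)$ identities are deduced as well.
\end{abstract}
\maketitle

\section{Introduction}

Geometric engineering predicts that instantons on $\bC^2$ can be counted
by counting curves in a Calabi-Yau threefold fibered over $\bP^1$.
On the instanton side the answer is Nekrasov's sum \cite{Nek}
over $N$-tuples $\vec\mu=(\mu^1,\dots,\mu^N)$ of partitions.
Writing $d=\sum_k|\mu^k|$ and $a_{kl}=a_k-a_l$, it is
\begin{equation} \label{eqn:Nek}
Z=\sum_{\vec\mu}\varphi^{d}Z_{\vec\mu},\qquad
Z_{\vec\mu}=\prod_{k,l=1}^N\prod_{i,j\geq 1}
\frac{\sinh\frac{\beta}{2}(a_{kl}+\hbar(\mu^k_i-\mu^l_j+j-i))}
{\sinh\frac{\beta}{2}(a_{kl}+\hbar(j-i))}.
\end{equation}
For $N=2$ the answer on the curve side is a weighted sum of squares of the series
$$K_{\mu\nu}(Q)=\sum_{\lambda}Q^{|\lambda|}\cW_{\mu\lambda}\cW_{\lambda\nu},$$
where $\cW_{\mu\nu}$ is the Hopf link invariant defined in Section \ref{sec:W}.
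The two sums agree term by term:
\begin{equation} \label{eqn:Main}
\frac{K_{\mu^1(\mu^2)^t}(Q)^2}{K_{(0)(0)}(Q)^2}=(2^4Q)^{-d}Z_{\vec\mu},
\qquad q=e^{-\beta\hbar},\quad Q=e^{-\beta a_{12}}.
\end{equation}

Iqbal and Kashani-Poor \cite{Iqb-Kas1, Iqb-Kas2} reduced this to combinatorial identities,
which were proved by Eguchi and Kanno \cite{Egu-Kan1} and by Zhou \cite{Zho1}.
Later treatments and extensions include \cite{Egu-Kan2, Iqb-Kas3, Awa-Kan}.
The established argument sums over $\lambda$ by Cauchy's identity
and then takes $Z_{\vec\mu}$ apart.
The factors with $k=l$ are matched with quantum dimensions,
using their behavior under transposition.
For the factors with $k\neq l$ one extracts a Laurent polynomial $f_{\mu\nu}$ from $K_{\mu\nu}$,
identifies its coefficients with the exponents in (\ref{eqn:Nek}),
and computes two of its moments in order to pass to hyperbolic sines.
The powers of $q$ produced by the two cases cancel at the end.

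In this note we prove (\ref{eqn:Main}) without taking the product apart.
We stop at $n$ variables.
Then each side is, up to a power of $q^n$,
the product of hyperbolic sines attached to an expression $X\bar X-X_0\bar X_0$.
On the instanton side $X$ lists the rows of $\mu^1$ and $\mu^2$.
On the curve side it lists the rows of $\mu^1$ and, with a minus sign, the columns of $\mu^2$.
Expanding $X\bar X$ shows that this choice affects only a boundary term,
which on the curve side contributes $Q^{-1}$ for each box.
This expansion, Lemma \ref{lm:Key}, replaces all the steps listed above after Cauchy's identity.
The same truncation makes the symmetry $\cW_{\mu\nu}=\cW_{\nu\mu}$ evident,
so we need not quote it.
The proof of (\ref{eqn:Main}) uses no hook lengths, skew Schur functions or vertex operators.

Several ingredients are borrowed.
Cauchy's identity is applied as in \cite{Egu-Kan1, Zho1}.
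The polynomial $T$ below is the tangent character of the instanton moduli space
\cite{Nek, Nak-Yos}.
Writing it as a difference of two products of infinite sums is standard \cite{Oko, Kim},
as are the row and column forms of Nekrasov's factors \cite{Awa-Kan}.
The truncation of (\ref{eqn:Nek}) to $n$ rows was used by Klemm and Su{\l}kowski \cite{Kle-Sul},
following Eynard \cite{Eyn}, to construct matrix models.
The determinant in Section \ref{sec:W} is the familiar finite rank Hopf link invariant
(cf. \cite{Mor-Luk}).
The step which we have not seen elsewhere is to recognize
the whole square of the truncated $K_{\mu^1(\mu^2)^t}$ as one such difference,
with opposite signs for the two partitions.

Section \ref{sec:Prod} contains the expansion and Section \ref{sec:W} the truncation of $\cW_{\mu\nu}$.
Identity (\ref{eqn:Main}) is proved in Section \ref{sec:K}.
Section \ref{sec:Gen}, which is not needed for $SU(2)$,
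recovers the identities of Iqbal and Kashani-Poor, Zhou's nonnegativity theorem,
and the formulas for all $N$.
In Section \ref{sec:Nek} we sum over partitions and obtain \cite[Theorem 9.1]{Zho1}.

\section{Preliminary Results on Partitions and Infinite Products}
\label{sec:Prod}

\subsection{Notation}
We identify a partition $\mu$ with the set of boxes $(i,j)$, $1\leq j\leq\mu_i$.
Its size, length and transpose are $|\mu|$, $l(\mu)$ and $\mu^t$,
and $(0)$ is the empty partition. Put
$$[m]=q^{m/2}-q^{-m/2},\qquad
f_\mu=\sum_{(i,j)\in\mu}q^{j-i},\qquad
\kappa_\mu=2\sum_{(i,j)\in\mu}(j-i).$$

We regard $q=e^{-\beta\hbar}$ and $u_k=e^{-\beta a_k}$ as independent variables.
Let $F=\sum_w m_w w$ be a Laurent polynomial in $q^{1/2},u_1,\dots,u_N$,
with monomials $w$ and integer coefficients $m_w$. Define
$$\bar F=\sum_w m_w w^{-1},\qquad
\br{F}=\prod_{w\neq 1}(w^{-1/2}-w^{1/2})^{m_w}.$$
Then $\br{F+G}=\br{F}\br{G}$, and for a monomial $w=e^{-\beta x}\neq 1$,
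$$\br{w}=2\sinh\tfrac{\beta x}{2}=-\br{w^{-1}},\qquad \br{w+w^{-1}}=2-w-w^{-1}.$$
To an $N$-tuple $\vec\mu$ with $d$ boxes in all we attach
$$U=\sum_k u_k,\qquad V=\sum_k u_kf_{\mu^k},\qquad
T=V\bar U+\bar VU+[1]^2V\bar V.$$
Thus $V$ is a sum of $d$ monomials $v$, one for each box.

\subsection{Rows and columns}
For $n\geq|\mu|$ put
$$P^+_\mu=\sum_{i=1}^n q^{\mu_i-i+\frac12},\qquad
P^-_\mu=-\sum_{j=1}^n q^{-(\mu^t_j-j+\frac12)}.$$
The sum $[1]f_\mu=\sum_{(i,j)\in\mu}(q^{j-i+\frac12}-q^{j-i-\frac12})$
telescopes along rows and also along columns.
This gives the first of the following formulas, and the second is a geometric sum:
\begin{equation} \label{eqn:P}
P^\pm_\mu=P^\pm_{(0)}+[1]f_\mu,\qquad [1]P^\pm_{(0)}=1-q^{\mp n}.
\end{equation}
For $n\geq d$ and signs $\epsilon=(\epsilon_1,\dots,\epsilon_N)$ define
$$X=\sum_k u_kP^{\epsilon_k}_{\mu^k},\qquad
X_0=\sum_k u_kP^{\epsilon_k}_{(0)},\qquad
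D^\epsilon=X\bar X-X_0\bar X_0.$$

\begin{lemma} \label{lm:Key}
Let $b_k=u_kq^{-\epsilon_kn}$ and $B=\sum_k b_k$. Then
\begin{equation} \label{eqn:Key}
D^\epsilon=-T+V\bar B+\bar VB.
\end{equation}
Consequently, for real $q>1$,
\begin{equation} \label{eqn:Lim}
\lim_{n\to\infty}q^{-Nnd}\br{D^\epsilon}
=(-1)^{Nd}\br{-T}\prod_v\prod_{k=1}^N\Big(\frac{v}{u_k}\Big)^{\epsilon_k}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eqn:P}), $X=X_0+[1]V$ and $[1]X_0=U-B$. Since $\overline{[1]}=-[1]$,
$$X\bar X-X_0\bar X_0=-V(\bar U-\bar B)-\bar V(U-B)-[1]^2V\bar V,$$
which is (\ref{eqn:Key}).
Every box has $|j-i|<n$, so $v\neq b_k$, and therefore
\begin{equation} \label{eqn:Exact}
\br{D^\epsilon}=\br{-T}\prod_v\prod_{k=1}^N\Big(2-\frac{v}{b_k}-\frac{b_k}{v}\Big).
\end{equation}
Finally, $q^{-n}(2-v/b_k-b_k/v)$ tends to $-(v/u_k)^{\epsilon_k}$.
\end{proof}

\subsection{Nekrasov's product}
The product in (\ref{eqn:Nek}) is formal.
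As in \cite[\S 2]{Zho1}, it is evaluated by cancelling equal factors.
Precisely, the fractions with $(k,i)=(l,j)$ are read as $1$,
and each $\sinh\frac{\beta}{2}(a_{kl}+\hbar r)$ receives the net exponent
which it has in the partial product over $i,j\leq n$ for all large $n$.

\begin{proposition} \label{prop:Nek}
We have $Z_{\vec\mu}=2^{2Nd}\br{-T}$.
\end{proposition}

\begin{proof}
The net exponents in the partial product are the coefficients of
\begin{equation} \label{eqn:D+}
D^{+\cdots+}=\sum_{k,l}\frac{u_k}{u_l}\sum_{i,j=1}^n(q^{\mu^k_i-\mu^l_j+j-i}-q^{j-i}).
\end{equation}
A given monomial does not occur in $V\bar B+\bar VB$ when $n$ is large,
so by (\ref{eqn:Key}) they stabilize to the coefficients of $-T$.
Both $X$ and $X_0$ are sums of $Nn$ distinct monomials,
so (\ref{eqn:D+}) has no constant term, and neither has $T$.
The coefficients of $T$ add up to $2Nd$, which gives the power of $2$.
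\end{proof}

\begin{remark} \label{rmk:Sign}
In \cite{Egu-Kan1, Zho1} the fractions indexed by $(k,i),(l,j)$ and by $(l,j),(k,i)$
are identified before cancelling.
This reverses the sign of half of the hyperbolic sines,
and multiplies $Z_{\vec\mu}$ by $(-1)^{Nd}$.
For $N=2$ the two readings agree.
\end{remark}

\section{Preliminary Results on $\cW_{\mu\nu}$}
\label{sec:W}

We use three classical formulas \cite[I.(3.1), I.(4.3), I.2 Example 4]{Mac}.
First, $s_\lambda(x_1,\dots,x_n)$ equals $\det(x_i^{\lambda_j+n-j})/\det(x_i^{n-j})$
if $l(\lambda)\leq n$, and vanishes otherwise.
The other two are the identities of Cauchy and Euler:
$$\sum_\lambda s_\lambda(x)s_\lambda(y)=\Pi(x,y):=\prod_{i,j}\frac{1}{1-x_iy_j},$$
$$\sum_{r\geq0}\frac{t^r}{\prod_{i=1}^r(q^i-1)}=\prod_{j\geq1}(1+q^{-j}t)\qquad(q>1).$$

We start from the same definitions as \cite{Zho1}:
\begin{align*}
\cW_\mu&=q^{\kappa_\mu/4}\prod_{1\leq i<j\leq l(\mu)}\frac{[\mu_i-\mu_j+j-i]}{[j-i]}
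\prod_{(i,j)\in\mu}\frac{1}{[l(\mu)+j-i]},\\
\cW_{\mu\nu}&=q^{|\nu|/2}\,\cW_\mu\,s_\nu(\cE_\mu),\qquad
\cE_\mu=\prod_{j=1}^{l(\mu)}\frac{1+q^{\mu_j-j}t}{1+q^{-j}t}
\sum_{r\geq0}\frac{t^r}{\prod_{i=1}^r(q^i-1)}.
\end{align*}
In $s_\nu(\cE_\mu)$ the $r$-th elementary symmetric function
is replaced by the coefficient of $t^r$ in $\cE_\mu$.
These are rational functions of $q^{1/2}$,
so it is enough to prove our identities for real $q>1$.
We assume $q>1$ from now on. Euler's identity then gives
\begin{equation} \label{eqn:W}
\cW_{\mu\nu}=\cW_\mu\,s_\nu(q^{\mu+\rho}),\qquad
q^{\mu+\rho}=(q^{\mu_i-i+\frac12})_{i\geq1}.
\end{equation}
Let $x^\mu$ consist of the first $n$ entries of $q^{\mu+\rho}$, and put
$$\cW^{(n)}_\mu=s_\mu(x^{(0)}),\qquad \cW^{(n)}_{\mu\nu}=\cW^{(n)}_\mu\,s_\nu(x^\mu).$$

\begin{lemma} \label{lm:W}
We have $\cW^{(n)}_{\mu\nu}=\cW^{(n)}_{\nu\mu}$, and $\cW^{(n)}_{\mu\nu}\to\cW_{\mu\nu}$ as $n\to\infty$.
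For $n\geq l(\mu)$,
\begin{equation} \label{eqn:Weyl}
\cW^{(n)}_\mu=q^{-n|\mu|/2}\prod_{1\leq i<j\leq n}\frac{[\mu_i-\mu_j+j-i]}{[j-i]}.
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ or $\nu$ has more than $n$ rows, then $\cW^{(n)}_{\mu\nu}=\cW^{(n)}_{\nu\mu}=0$.
Otherwise put
$$A_{\mu\nu}=\det\big(q^{(\mu_i-i+\frac12)(\nu_j-j+\frac12)}\big)_{i,j=1}^n=A_{\nu\mu}.$$
Then $s_\nu(x^\mu)=A_{\mu\nu}/A_{\mu(0)}$,
so $\cW^{(n)}_{\mu\nu}=A_{\mu\nu}/A_{(0)(0)}$ is symmetric.
For $\nu=(0)$ this is a ratio of Vandermonde determinants, which gives (\ref{eqn:Weyl}).
The factors of (\ref{eqn:Weyl}) with $j>l(\mu)$ telescope to
$\prod_{(i,j)\in\mu}[n+j-i]/[l(\mu)+j-i]$.
Since $q^{-n/2}[n+j-i]\to q^{(j-i)/2}$, we get $\cW^{(n)}_\mu\to\cW_\mu$.
Now (\ref{eqn:W}) shows that $\cW^{(n)}_{\mu\nu}\to\cW_{\mu\nu}$.
\end{proof}

\section{Results on $K_{\mu^1(\mu^2)^t}(Q)$}
\label{sec:K}

By Lemma \ref{lm:W} and Cauchy's identity,
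$K_{\mu\nu}(Q)$ is the coefficientwise limit of
\begin{equation} \label{eqn:Kn}
K^{(n)}_{\mu\nu}(Q):=\sum_\lambda Q^{|\lambda|}\cW^{(n)}_{\mu\lambda}\cW^{(n)}_{\lambda\nu}
=\frac{\cW^{(n)}_\mu\cW^{(n)}_\nu}{\prod_{i,j=1}^n(1-Qx^\mu_ix^\nu_j)}.
\end{equation}

\begin{theorem} \label{thm:K}
Let $N=2$ and $Q=u_1/u_2$. Then, as series in $Q$,
$$\frac{K_{\mu^1(\mu^2)^t}(Q)^2}{K_{(0)(0)}(Q)^2}=Q^{-d}\br{-T}=(2^4Q)^{-d}Z_{\vec\mu}.$$
\end{theorem}

\begin{proof}
Take $n\geq d$ and $\epsilon=(+,-)$, so that
$$X=\sum_{i=1}^n y_i-\sum_{j=1}^n z_j,\qquad
y_i=u_1x_i^{\mu^1},\quad z_j=u_2/x_j^{(\mu^2)^t}.$$
The factors in the denominator of (\ref{eqn:Kn}) are
$1-y_i/z_j=(y_i/z_j)^{1/2}\br{y_i/z_j}$,
and $\prod_{i,j}(y_i/z_j)^{1/2}$ is $q^{nd/2}$ times its value for empty partitions.
Together with (\ref{eqn:Weyl}) this gives
$$\frac{K^{(n)}_{\mu^1(\mu^2)^t}}{K^{(n)}_{(0)(0)}}=q^{-nd}\frac{\Delta}{\Delta_0},\qquad
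\Delta=\frac{\prod_{i<j}\br{y_j/y_i}\br{z_i/z_j}}{\prod_{i,j}\br{y_i/z_j}},$$
where $\Delta_0$ is the value of $\Delta$ for empty partitions.
Each factor $\br{w}$ of $\Delta$ occurs in $\br{X\bar X}$ as $\br{w}\br{w^{-1}}$,
so $\br{X\bar X}=(-1)^n\Delta^2$, and likewise $\br{X_0\bar X_0}=(-1)^n\Delta_0^2$. Hence
$$\Big(K^{(n)}_{\mu^1(\mu^2)^t}\Big/K^{(n)}_{(0)(0)}\Big)^2=q^{-2nd}\br{D^{+-}}.$$

Let $n\to\infty$.
The left side converges coefficientwise, because $K^{(n)}_{(0)(0)}$ has constant term $1$.
By (\ref{eqn:Exact}) the right side is the fixed rational function $\br{-T}$ of $Q$
times a Laurent polynomial with exponents between $-d$ and $d$.
So (\ref{eqn:Lim}) also holds coefficientwise, and the limit is
$$\br{-T}\prod_v\Big(\frac{v}{u_1}\cdot\frac{u_2}{v}\Big)=Q^{-d}\br{-T}.$$
The second equality of the theorem is Proposition \ref{prop:Nek}.
\end{proof}

\section{Generalizations}
\label{sec:Gen}

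\subsection{The individual blocks}
Write $T=\sum_{k,l}T_{kl}$, where
$$T_{kl}=\frac{u_k}{u_l}f_{\mu^k(\mu^l)^t},\qquad
f_{\mu\nu}(q):=f_\mu+f_\nu+[1]^2f_\mu f_\nu=\sum_rC_r(\mu,\nu)q^r.$$
Here we have used $f_{\mu^t}=\bar f_\mu$.
The $f_{\mu\nu}$ and $C_r$ are those of \cite{Iqb-Kas1, Zho1}.

For a single partition $\mu$, (\ref{eqn:Weyl}) says that the squares of
$\cW^{(n)}_\mu$ and $\cW^{(n)}_{\mu^t}$ are $q^{-n|\mu|}\br{D^+}$ and $q^{-n|\mu|}\br{D^-}$.
Applying (\ref{eqn:Lim}) with $N=1$ to $\mu=\mu^k$, we get
\begin{equation} \label{eqn:Diag}
\cW_{\mu}^2=(-1)^{|\mu|}q^{\kappa_\mu/2}\br{-T_{kk}},\qquad
\cW_{\mu^t}^2=(-1)^{|\mu|}q^{-\kappa_\mu/2}\br{-T_{kk}}.
\end{equation}
In particular $\cW_\mu=q^{\kappa_\mu/2}\cW_{\mu^t}$, as both sides are positive.
For $k<l$ put
$$R_{kl}=\frac{K_{\mu^k(\mu^l)^t}(u_k/u_l)}{K_{(0)(0)}(u_k/u_l)\,\cW_{\mu^k}\cW_{(\mu^l)^t}}.$$
Dividing Theorem \ref{thm:K} by (\ref{eqn:Diag}) gives
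\begin{equation} \label{eqn:Off}
R_{kl}^2=(-u_k/u_l)^{-|\mu^k|-|\mu^l|}\,
q^{-(\kappa_{\mu^k}-\kappa_{\mu^l})/2}\br{-T_{kl}-T_{lk}}.
\end{equation}

The three parts of the next result are found in Theorems 6.1, 5.1 and 7.1 of \cite{Zho1}.
The square of (c) is Corollary 7.1 there, read as in Remark \ref{rmk:Sign}.

\begin{proposition} \label{prop:C}
{\rm (a)} For all $\mu$ and $\nu$,
$$\frac{K_{\mu\nu}(Q)}{K_{(0)(0)}(Q)\cW_\mu\cW_\nu}
=\exp\Big(\sum_{p\geq1}\frac{Q^p}{p}f_{\mu\nu}(q^p)\Big)
=\prod_r(1-q^rQ)^{-C_r(\mu,\nu)}.$$

{\rm (b)} The integers $C_r(\mu,\nu)$ are nonnegative.

{\rm (c)} Let $N=2$ and $Q=u_1/u_2$, and let $Z_{12}$ be the part of $Z_{\vec\mu}$ with $(k,l)=(1,2)$.
Then
$$\prod_r(1-q^rQ)^{-C_r(\mu^1,(\mu^2)^t)}
=(4Q)^{-d/2}q^{-(\kappa_{\mu^1}-\kappa_{\mu^2})/4}Z_{12}.$$
\end{proposition}

\begin{proof}
(a) By (\ref{eqn:P}), $P^+_\mu P^+_\nu-(P^+_{(0)})^2\to f_{\mu\nu}$.
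Take logarithms in (\ref{eqn:Kn}) and let $n\to\infty$.

(b) Fix $r$. For large $n$, (\ref{eqn:Key}) and (\ref{eqn:D+}) give
$$C_r(\mu^1,(\mu^2)^t)=n-|r|-\#\{(i,j): 1\leq i,j\leq n,\ \mu^1_i-\mu^2_j+j-i=r\}.$$
Exchanging the two partitions if necessary, assume $r\geq0$.
Each $i$ occurs in at most one pair, since $j-\mu^2_j$ is strictly increasing.
An index $i>n-r$ occurs in none, since then $\mu^1_i=0$ and $j-i<r$.
So there are at most $n-r$ pairs.

(c) The left side is $R_{12}$.
The coefficients of $T_{12}=\bar T_{21}$ add up to $d$,
so $Z_{12}=2^d\br{-T_{12}}$ and $\br{-T_{12}-T_{21}}=(-4)^{-d}Z_{12}^2$.
Thus (\ref{eqn:Off}) is the square of (c), and both sides of (c) are positive for small $Q>0$.
\end{proof}

\subsection{Any number of partitions}
Let $c^\lambda_{\eta\sigma}$ be the Littlewood-Richardson coefficients.
They satisfy \cite[I.5]{Mac}
\begin{equation} \label{eqn:LR}
s_\eta s_\sigma=\sum_\lambda c^\lambda_{\eta\sigma}s_\lambda,\qquad
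s_\nu(x,y)=\sum_{\eta,\tau}c^\nu_{\eta\tau}s_\eta(x)s_\tau(y).
\end{equation}
The topological vertex \cite{Aga-Kle-Mar-Vaf} and the series $\tilde K$ of \cite[\S 8]{Zho1} are
\begin{align*}
\cW_{\lambda,\mu,\nu}&=q^{(\kappa_\mu+\kappa_\nu)/2}\sum_{\eta,\sigma,\tau}
c^\lambda_{\eta\sigma}c^{\nu^t}_{\eta\tau}\frac{\cW_{\mu^t\sigma}\cW_{\mu\tau}}{\cW_\mu},\\
\tilde K_{\vec\mu}&=\sum_{\nu^1,\dots,\nu^{N-1}}\prod_{k=1}^N
q^{\kappa_{\nu^k}/2}\,\cW_{\nu^{k-1},\mu^k,(\nu^k)^t}\,Q_k^{|\nu^k|},
\end{align*}
where $\nu^0=\nu^N=(0)$ and $Q_N=1$.
We take $Q_k=u_k/u_{k+1}$ for $k<N$, and write $\tilde K_0=\prod_{k<l}K_{(0)(0)}(u_k/u_l)$.

\begin{theorem} \label{thm:Gen}
We have $\tilde K_{\vec\mu}=\tilde K_0\prod_k\cW_{\mu^k}\prod_{k<l}R_{kl}$, and
$$\frac{\tilde K_{\vec\mu}^2}{\tilde K_0^2}
=(-4)^{-Nd}\,q^{-\frac12\sum_k(N-2k)\kappa_{\mu^k}}
\prod_{k<l}\Big(\frac{u_k}{u_l}\Big)^{-|\mu^k|-|\mu^l|}\cdot Z_{\vec\mu}.$$
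\end{theorem}

\begin{proof}
The first part is the calculation of \cite{Egu-Kan2}, written without operators.
Let $z^1$ be the empty list of variables,
and let $z^{k+1}$ be the list $(z^k,q^{\mu^k+\rho})$ multiplied by $Q_k$.
By (\ref{eqn:W}) and $\cW_\mu=q^{\kappa_\mu/2}\cW_{\mu^t}$,
$$q^{\kappa_\nu/2}\cW_{\lambda,\mu,\nu^t}=\cW_\mu\sum_{\eta,\sigma,\tau}
c^\lambda_{\eta\sigma}c^\nu_{\eta\tau}\,s_\sigma(q^{\mu^t+\rho})s_\tau(q^{\mu+\rho}).$$
Hence (\ref{eqn:LR}) and Cauchy's identity give
$$\sum_\lambda s_\lambda(z^k)\,q^{\kappa_\nu/2}\cW_{\lambda,\mu^k,\nu^t}\,Q_k^{|\nu|}
=\cW_{\mu^k}\,\Pi(z^k,q^{(\mu^k)^t+\rho})\,s_\nu(z^{k+1}).$$
Apply this for $k=1,\dots,N$ in turn,
starting from $s_\lambda(z^1)=\delta_{\lambda,(0)}$ and ending with $\nu=(0)$.
Since $z^l$ is the union of the lists $(u_k/u_l)q^{\mu^k+\rho}$ with $k<l$, the result is
$$\tilde K_{\vec\mu}=\prod_k\cW_{\mu^k}\prod_{k<l}
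\Pi\Big(\frac{u_k}{u_l}q^{\mu^k+\rho},q^{(\mu^l)^t+\rho}\Big).$$
By the limit of (\ref{eqn:Kn}), the factor indexed by $k<l$ is $K_{(0)(0)}(u_k/u_l)R_{kl}$.
This proves the first formula.

Now square it and insert (\ref{eqn:Diag}) and (\ref{eqn:Off}).
The brackets multiply to $\br{-T}=4^{-Nd}Z_{\vec\mu}$.
Each box contributes $N$ minus signs,
and $q^{\kappa_{\mu^k}/2}$ occurs with exponent $1-(N-k)+(k-1)=2k-N$.
\end{proof}

With Proposition \ref{prop:C}(a), this gives Theorems 8.1 and 8.2 of \cite{Zho1}.
The latter is stated there with $2a_{kl}$ in place of our $a_{kl}$,
and with $(-1)^{Nd}$ absorbed into the product as in Remark \ref{rmk:Sign}.

\section{Nekrasov Conjecture}
\label{sec:Nek}

\subsection{The $SU(2)$ case}
For $m=0,1,2$ define
$$Z^{(m)}(Q_B,Q_F;q)=\sum_{\mu^1,\mu^2}Q_B^{d}
\Big((-1)^{d}Q_F^{|\mu^2|}q^{-\frac12(\kappa_{\mu^1}+\kappa_{\mu^2})}\Big)^m
K_{\mu^1(\mu^2)^t}(Q_F)^2.$$
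This is the string partition function of the local Hirzebruch surface $\bF_m$.
As in \cite{Zho1}, the formula is our starting point;
for its derivation from Gromov-Witten theory see \cite{Zho2}.

\begin{theorem}
Let $q=e^{-\beta\hbar}$, $Q_F=e^{-2\beta a}$, $a_{12}=-a_{21}=2a$ and $a_{11}=a_{22}=0$. Then
\begin{equation*}
\begin{split}
\frac{Z^{(m)}(Q_B,Q_F;q)}{K_{(0)(0)}(Q_F)^2}
={}&\sum_{\mu^1,\mu^2}\Big(\frac{(-1)^mQ_B}{2^4Q_F}\Big)^{|\mu^1|+|\mu^2|}
Q_F^{m|\mu^2|}\,q^{-\frac m2(\kappa_{\mu^1}+\kappa_{\mu^2})}\\
&\cdot\prod_{k,l=1}^2\prod_{i,j\geq1}
\frac{\sinh\frac{\beta}{2}(a_{kl}+\hbar(\mu^k_i-\mu^l_j+j-i))}
{\sinh\frac{\beta}{2}(a_{kl}+\hbar(j-i))}.
\end{split}
\end{equation*}
For $m=0$ the right side is Nekrasov's sum (\ref{eqn:Nek}) with $\varphi=Q_B/(2^4Q_F)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:K} with $Q=Q_F$ to each term.
\end{proof}

This is \cite[Theorem 9.1]{Zho1},
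where $\mu^k_i-\mu^l_j$ is misprinted as $\mu^1_i-\mu^2_j$.

\subsection{The general case}
For arbitrary $N$ one glues two copies of $\tilde K_{\vec\mu}$ along $N$ edges
\cite{Iqb-Kas2}, \cite[\S 9.2]{Zho1}.
We do not rederive the gluing rule, and only record the resulting identity.
Take the framing factor and the edge weights to be
$$M_{\vec\mu}=(-1)^{Nd}q^{\frac12\sum_k(N-2k)\kappa_{\mu^k}},\qquad
Q_{b_k}=4^N\varphi\prod_{l<k}\frac{u_l}{u_k}\prod_{l>k}\frac{u_k}{u_l},$$
so that $Q_{b_k}/Q_{b_{k+1}}=Q_k^{N-2k}$.
They cancel the prefactor in Theorem \ref{thm:Gen}, and we obtain
$$\frac{1}{\tilde K_0^2}\sum_{\vec\mu}M_{\vec\mu}\,\tilde K_{\vec\mu}^2\prod_{k=1}^NQ_{b_k}^{|\mu^k|}
=\sum_{\vec\mu}\varphi^dZ_{\vec\mu}=Z.$$

\begin{thebibliography}{99}

\bibitem{Aga-Kle-Mar-Vaf}
M.~Aganagic, A.~Klemm, M.~Mari\~no, C.~Vafa,
{\em The topological vertex}, hep-th/0305132.

\bibitem{Awa-Kan}
H.~Awata, H.~Kanno,
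{\em Refined BPS state counting from Nekrasov's formula and Macdonald functions},
arXiv:0805.0191.

\bibitem{Egu-Kan1}
T.~Eguchi, H.~Kanno,
{\em Topological strings and Nekrasov's formulas}, hep-th/0310235.

\bibitem{Egu-Kan2}
T.~Eguchi, H.~Kanno,
{\em Geometric transitions, Chern-Simons gauge theory and Veneziano type amplitudes},
hep-th/0312234.

\bibitem{Eyn}
B.~Eynard,
{\em All orders asymptotic expansion of large partitions}, arXiv:0804.0381.

\bibitem{Iqb-Kas1}
A.~Iqbal, A.-K.~Kashani-Poor,
{\em Instanton counting and Chern-Simons theory}, hep-th/0212279.

\bibitem{Iqb-Kas2}
A.~Iqbal, A.-K.~Kashani-Poor,
{\em $SU(N)$ geometries and topological string amplitudes}, hep-th/0306032.

\bibitem{Iqb-Kas3}
A.~Iqbal, A.-K.~Kashani-Poor,
{\em The vertex on a strip},
Adv. Theor. Math. Phys. {\bf 10} (2006), 317--343, hep-th/0410174.

\bibitem{Kim}
T.~Kimura,
{\em Instanton counting, quantum geometry and algebra}, arXiv:2012.11711.

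\bibitem{Kle-Sul}
A.~Klemm, P.~Su{\l}kowski,
{\em Seiberg-Witten theory and matrix models}, arXiv:0810.4944.

\bibitem{Mac}
I.G.~Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd edition, Clarendon Press, 1995.

\bibitem{Mor-Luk}
H.R.~Morton, S.G.~Lukac,
{\em The HOMFLY polynomial of the decorated Hopf link}, math.GT/0108011.

\bibitem{Nak-Yos}
H.~Nakajima, K.~Yoshioka,
{\em Instanton counting on blowup, I}, math.AG/0306198.

\bibitem{Nek}
N.A.~Nekrasov,
{\em Seiberg-Witten prepotential from instanton counting}, hep-th/0206161.

\bibitem{Oko}
A.~Okounkov,
{\em Random partitions and instanton counting}, math-ph/0601062.

\bibitem{Zho1}
J.~Zhou,
{\em Curve counting and instanton counting}, math.AG/0311237.

\bibitem{Zho2}
J.~Zhou,
{\em Localizations on moduli spaces and free field realizations of Feynman rules},
math.AG/0310283.

\end{thebibliography}
\end{document}
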